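\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Low}{\mathscr{L}}
\newcommand{\High}{\mathscr{H}}
\newcommand{\ave}[1]{\langle #1 \rangle}

\begin{document}

\title[An Elementary Proof for Discrete Spherical Maximal Means]
{$\ell^p(\Z^d)$-Improving Properties and Sparse Bounds for Discrete
Spherical Maximal Means: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kesler's $\ell^p(\Z^d)$-improving properties and
sparse bounds for discrete spherical maximal means in dimensions $d\ge5$, in
a larger range of exponents. A Gaussian majorant and a count of incidences
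between points and spheres replace the Magyar--Stein--Wainger approximation
formula, the Kloosterman sums, and all estimates for Euclidean spherical
means.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Kesler
\cite{K2}. We start with the earlier results and the notation needed to
state it.

The spherical maximal function on $\mathbb{R}^d$, $d\ge3$, is bounded on
$L^p$ for $p>\frac d{d-1}$ by a theorem of Stein \cite{St}. Schlag and Sogge
\cite{Sch,SS} found the $L^p$-improving range of its restriction to radii in
$[1,2]$, and Lacey \cite{L} turned those estimates into sparse bounds. For
the discrete analogue, let $d\ge5$,
$\tilde\Lambda=\{\lambda>0:\lambda^2\in\mathbb{N}\}$, and
\[
\A_\lambda f(x)=\frac1{|\{y\in\Z^d:|y|=\lambda\}|}
\sum_{y\in\Z^d:\,|y|=\lambda}f(x-y),\qquad \lambda\in\tilde\Lambda .
\]
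Throughout, $\lambda$ lies in $\tilde\Lambda$ and $\Lambda$ lies in
$\{1,2,4,\dots\}$.

\begin{theorem}[Magyar, Stein and Wainger \cite{MSW}]\label{T:MSW}
The operator $\sup_\lambda|\A_\lambda|$ is bounded on $\ell^p(\Z^d)$ for
$p>\frac d{d-2}$.
\end{theorem}

Identify each cube of $\Z^d$ with the corresponding union of unit cubes in
$\mathbb{R}^d$. A family $\mathcal S$ of cubes is \emph{$\rho$-sparse} if
there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with
$|E_Q|>\rho|Q|$. Put $\ave f_{Q,p}=(|Q|^{-1}\sum_{Q}|f|^p)^{1/p}$, and let
$\|T:(p,r)\|$ be the best constant in
\[
|\langle Tf,g\rangle|\le C\sup_{\mathcal S}\sum_{Q\in\mathcal S}
\ave f_{Q,p}\ave g_{Q,r}|Q|
\]
for finitely supported $f,g$, where $\mathcal S$ ranges over
$\frac12$-sparse families. As usual, the value $\frac12$ is immaterial: a
$\rho$-sparse family of triples of dyadic cubes is a union of
$O_{\rho,d}(1)$ families that are $\frac12$-sparse \cite[\S3, \S6]{LN}.

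Kesler's region $\mathcal R_*(d)$ is the interior of the convex hull of
$(0,1)$, $(\frac{d-2}d,\frac2d)$, $(\frac{d-2}d,\frac{d-2}d)$ and a fourth
point, whose coordinates in \cite{K2} simplify to
\begin{equation}\label{E:vertex}
\mathcal R_{d,4,*}=\Big(\frac{d-2}d,\frac{d-2}d\Big)
+\frac{d-4}{2(d-1)\,d\,(d^2+1)}\,(1-d,\;d+1).
\end{equation}
Kesler, Lacey and Mena \cite{KLM} obtained the larger region
$\mathcal Z(d)$ in which the factor $2(d-1)$ in \eqref{E:vertex} is replaced
by $d-2$. Let $\mathcal P(d,\kappa)$ be the open triangle with vertices
\[
(0,1),\qquad\Big(\frac{d-2}d,\frac2d\Big),\qquad
\Big(\frac{d-2}d,\frac{d-2}d+\kappa\Big),
\qquad\text{and put}\quad\kappa_d=\frac{2(d-4)}{d^3}.
\]
The fourth vertices of $\mathcal R_*(d)$ and $\mathcal Z(d)$ lie above the
line $\frac1p+\frac1r=1$ and to the left of $\frac1p=\frac{d-2}d$. Their
heights exceed $\frac{d-2}d$ by at most
$\frac{(d-4)(d+1)}{(d-2)d(d^2+1)}<\kappa_d$. Hence both regions are properly
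contained in $\mathcal P(d,\kappa_d)$, and the following result includes the
main theorem of \cite{K2}.

\begin{theorem}\label{T:main}
Let $d\ge5$ and $(\frac1p,\frac1r)\in\mathcal P(d,\kappa_d)$; in particular,
$(\frac1p,\frac1r)$ may be any point of $\mathcal R_*(d)$. There is
$A=A(d,p,r)$ such that for all $\Lambda$
\begin{equation}\label{E:imp}
\Big\|\sup_{\Lambda\le\lambda<2\Lambda}|\A_\lambda|\Big\|_{\ell^p\to\ell^{r'}}
\le A\,\Lambda^{d(1/r'-1/p)}.
\end{equation}
In addition,
\begin{equation}\label{E:sparse}
\Big\|\sup_{\lambda\in\tilde\Lambda}|\A_\lambda|:(p,r)\Big\|<\infty .
\end{equation}
\end{theorem}

The simplest earlier proof known to us is that of \cite{KLM}. It rests on
the approximation formula and sampling principle of \cite{MSW}, an $L^2$
maximal lemma of Bourgain, and Lacey's Euclidean sparse bound, which in turn
needs \cite{Sch,SS}. It ends with an interpolation theorem for sparse forms.
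We use none of these results, nor Theorem \ref{T:MSW}. Our tools are Poisson
summation, Dirichlet's approximation theorem, the size of quadratic Gauss
sums, the divisor bound, the Hardy--Littlewood maximal theorem, and the
classical estimate \cite{Gr}
\begin{equation}\label{E:count}
|\{y\in\Z^d:|y|^2=n\}|\simeq n^{d/2-1}\qquad(n\ge1,\ d\ge5).
\end{equation}
Two changes make this possible. For large radii we never approximate the
multiplier of $\A_\lambda$. We majorize its kernel, and the only multipliers
that appear are sums of Gaussians (\S\S2--4). For small radii we count
incidences directly (\S5).

Several ideas are borrowed. The outline is that of \cite{KLM}, which builds
on work of Bourgain and of Ionescu \cite{I}: a stopping time, a splitting
into low and high parts governed by a parameter $N$, and the removal of the
sphere itself from the low part. The Gaussian weight, and the device of
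taking absolute values inside the circle method integral, are used at a
single scale in \cite{M,MSW}. Lemma \ref{L:low} is a variant of Bourgain's
moment estimate \cite{B}, which also appears in \cite{K2,KLM}. The counting
in \S5 follows K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. For a single
fixed radius, Han and Yang \cite{HY} recently combined the method of
\cite{KLM} with an incidence count organized by affine rank, and they sum
the Ramanujan sums over all $q\le N$ at once, as we do. Their estimates lose
a factor $\lambda^\epsilon$ and do not concern the maximal function.

By \cite{K1}, the estimates \eqref{E:imp} and \eqref{E:sparse} require
$\frac1p\le\frac{d-2}d$ and $\frac1r+\frac2{dp}\le1$. Above the line
$\frac1p+\frac1r=1$, these conditions describe $\mathcal P(d,4/d^2)$ and its
boundary. In \S8, which is not needed for Theorem \ref{T:main}, we show that
the same method gives all of $\mathcal P(d,4/d^2)$ when $d\ge8$. We make no
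claims on the boundary.

We write $e(\tau)=e^{2\pi i\tau}$ and
\[
M_\lambda f(x)=\sup_{R\ge\lambda}R^{-d}\sum_{|y|\le R}|f(x-y)|,
\]
so that $M_1$ is the Hardy--Littlewood maximal function. A radius $\lambda$
has \emph{scale} $\Lambda$ if $\Lambda\le\lambda<2\Lambda$. Implied
constants may depend on $d$ and on the exponents $p,r,k,\epsilon$.

\section{Majorizing Spherical Means}

In \S\S2--4 we fix a real number $N\ge1$ and consider scales
$\Lambda\ge2N$. The major arcs are
\[
\mathfrak M_\Lambda=\bigcup_{q\le N}\ \bigcup_{a\in\Z_q^\times}
\Big\{\tau\in\T:\Big|\tau-\frac aq\Big|\le\frac N{q\Lambda^2}\Big\}.
\]
They are disjoint, because
$\frac N{\Lambda^2}(\frac1q+\frac1{q'})\le\frac1{2qq'}$, and their total
length is at most $2N^2/\Lambda^2\le\frac12$. Put
\[
w_\Lambda(y)=\Lambda^{-d}e^{-\pi|y|^2/\Lambda^2},\quad
K_{\Lambda,\tau}(y)=e(\tau|y|^2)\,w_\Lambda(y),\quad
L_\Lambda(m)=\int_{\mathfrak M_\Lambda}e(m\tau)\,d\tau .
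\]
For $\lambda$ of scale $\Lambda$, the low and high parts are
\begin{align*}
\Low_\lambda f(x)&=\Lambda^2\sum_{|y|\ne\lambda}w_\Lambda(y)\,
\big|L_\Lambda(|y|^2-\lambda^2)\big|\,f(x-y),\\
\High_\Lambda f(x)&=\Lambda^2\int_{\T\setminus\mathfrak M_\Lambda}
|K_{\Lambda,\tau}*f(x)|\,d\tau .
\end{align*}

\begin{lemma}\label{L:split}
If $f\ge0$ is finitely supported and $\lambda$ has scale $\Lambda\ge2N$,
then $\A_\lambda f\lesssim\Low_\lambda f+\High_\Lambda f$.
\end{lemma}

\begin{proof}
For $m\in\Z$ let
$H(m)=\int_{\T\setminus\mathfrak M_\Lambda}e(m\tau)\,d\tau$, which is real
by symmetry. We have $H(0)\ge\frac12$, and $H(m)=-L_\Lambda(m)$ for
$m\neq0$. Therefore
\[
1_{m=0}\le2|L_\Lambda(m)|\,1_{m\ne0}+2H(m).
\]
By \eqref{E:count},
$\A_\lambda f(x)\lesssim\Lambda^2\sum_{|y|=\lambda}w_\Lambda(y)f(x-y)$.
Insert the last display with $m=|y|^2-\lambda^2$. The first term gives
$2\Low_\lambda f(x)$, and the second gives
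\[
2\Lambda^2\int_{\T\setminus\mathfrak M_\Lambda}e(-\lambda^2\tau)\,
K_{\Lambda,\tau}*f(x)\,d\tau\le2\High_\Lambda f(x).\qedhere
\]
\end{proof}

\section{A Pointwise Bound for $\Low_\lambda$}

The low part is controlled by a divisor function and a Hardy--Littlewood
average.

\begin{lemma}\label{L:low}
Let $k\in\mathbb N$ and $\epsilon>0$. If $F\subset\Z^d$ and $\lambda$ has
scale $\Lambda\ge2N$, then
$\Low_\lambda1_F\lesssim N^{1+\epsilon}(M_\lambda1_F)^{1-1/k}$.
\end{lemma}

\begin{proof}
Let $D(m)$ be the number of divisors of $m$ in $[1,N]$. The Ramanujan sum
$c_q(m)=\sum_{a\in\Z_q^\times}e(am/q)$ equals
$\sum_{b\mid(q,m)}b\,\mu(q/b)$, so
\[
\Lambda^2|L_\Lambda(m)|\le2N\sum_{q\le N}\frac{|c_q(m)|}q
\le2N\sum_{\substack{b\le N\\ b\mid m}}\ \sum_{j\le N/b}\frac1j
\le2N(1+\log N)\,D(m).
\]
Since $w_\Lambda*1_F\lesssim M_\lambda1_F$, H\"older's inequality reduces
the lemma to the bound
\[
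\Sigma:=\sum_{|y|\ne\lambda}w_\Lambda(y)\,D(|y|^2-\lambda^2)^k
\lesssim N^\epsilon .
\]
By \eqref{E:count}, the sum of $w_\Lambda$ over the sphere
$|y|^2=\lambda^2+m$ is $O(\Lambda^{-2}e^{-|m|/\Lambda^2})$. For each
$l\ge1$, the sum of $\Lambda^{-2}e^{-|m|/\Lambda^2}$ over the nonzero
multiples $m$ of $l$ is at most $2/l$. Expanding $D(m)^k$, we get
\[
\Sigma\lesssim\sum_{b_1,\dots,b_k\le N}
\frac1{\operatorname{lcm}(b_1,\dots,b_k)}
\le\sum_{l\le N^k}\frac{|\{b:b\mid l\}|^k}l\lesssim N^\epsilon,
\]
where the last step is the divisor bound.
\end{proof}

\section{An $\ell^2$ Bound for $\sup_\Lambda\High_\Lambda$}

The high part no longer depends on $\lambda$, so only a supremum over dyadic
scales remains.

\begin{lemma}\label{L:high}
We have
$\|\sup_{\Lambda\ge2N}\High_\Lambda f\|_2\lesssim N^{2-d/2}\|f\|_2$.
\end{lemma}

\begin{proof}
Fix $q\ge1$, $a\in\Z_q^\times$ and $\theta\in\mathbb R$. Write
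$z=1-2i\theta$ and $K_\Lambda=K_{\Lambda,\,a/q+\theta/\Lambda^2}$. We claim
that
\begin{equation}\label{E:claim}
\Big\|\sup_{\Lambda\ge q|z|/3}|K_\Lambda*f|\Big\|_2
\lesssim q^{-d/2}|z|^{(1-d)/2}\|f\|_2 .
\end{equation}
This implies the lemma. Indeed, by Dirichlet's theorem every $\tau\in\T$ has
the form $a/q+\theta/\Lambda^2$ with $q\le\Lambda$ and
$q|\theta|\le\Lambda$, so that $q|z|\le3\Lambda$. If
$\tau\notin\mathfrak M_\Lambda$, then $q>N$ or $|\theta|>N/q$. Since
$d\theta=\Lambda^2d\tau$, Minkowski's inequality bounds the norm of
$\sup_\Lambda\High_\Lambda$ by a constant times
\[
\sum_{q\le N}q^{1-d/2}\int_{|\theta|>N/q}|z|^{\frac{1-d}2}d\theta
+\sum_{q>N}q^{1-d/2}\int_{\mathbb R}|z|^{\frac{1-d}2}d\theta .
\]
This is $\lesssim N^{(3-d)/2}\sum_{q\le N}q^{-1/2}+N^{2-d/2}
\lesssim N^{2-d/2}$.

To prove \eqref{E:claim}, we compare $K_\Lambda$ with the positive kernel
$v_\Lambda=q^d\,1_{q\Z^d}\,w_\Lambda$. As
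$v_\Lambda(qn)=w_{\Lambda/q}(n)$ and $\Lambda/q\ge\frac13$, the
Hardy--Littlewood theorem on each coset of $q\Z^d$ shows that
$\sup_\Lambda|v_\Lambda*f|$ is bounded on $\ell^2$, uniformly in $q$. Expand
$e(a|y|^2/q)=\sum_{\ell\in\Z_q^d}S(\ell)e(\ell\cdot y/q)$. The coefficients
are normalized Gauss sums, so $|S(\ell)|\le(2/q)^{d/2}$. Poisson summation
gives
\[
\widehat{K_\Lambda}(\xi)=z^{-d/2}\sum_{\ell\in\Z^d}S(\ell)\,
e^{-\pi\Lambda^2|\xi-\ell/q|^2/z},\qquad
\widehat{v_\Lambda}(\xi)=\sum_{\ell\in\Z^d}e^{-\pi\Lambda^2|\xi-\ell/q|^2}.
\]
Let $\ell_0/q$ be the point of $q^{-1}\Z^d$ nearest to $\xi$, and put
$u=\Lambda|\xi-\ell_0/q|$. The multiplier $\omega(\xi)=z^{-d/2}S(\ell_0)$
does not depend on $\Lambda$ and is $O((q|z|)^{-d/2})$.

We have $\operatorname{Re}(1/z)=|z|^{-2}$ and
$|\xi-\ell/q|\ge|\ell-\ell_0|/(2q)$. So in both series the exponentials with
$\ell\ne\ell_0$ have total size $O(q|z|/\Lambda)$. For $\ell=\ell_0$, the
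difference $|e^{-\pi u^2/z}-e^{-\pi u^2}|$ is at most $2\pi u^2$ and at most
$2e^{-\pi u^2/|z|^2}$. Thus
\[
\big|\widehat{K_\Lambda}(\xi)-\omega(\xi)\widehat{v_\Lambda}(\xi)\big|
\lesssim(q|z|)^{-d/2}\Big(\frac{q|z|}\Lambda
+\min\Big\{u,\frac{|z|}u\Big\}\Big).
\]
The squares of the right side, summed over dyadic $\Lambda\ge q|z|/3$, total
$O(q^{-d}|z|^{1-d})$. If $T$ is the operator with multiplier $\omega$, then
\[
\sup_\Lambda|K_\Lambda*f|\le\sup_\Lambda|v_\Lambda*Tf|
+\Big(\sum_\Lambda|K_\Lambda*f-v_\Lambda*Tf|^2\Big)^{1/2},
\]
and \eqref{E:claim} follows from Plancherel's theorem.
\end{proof}

\section{Incidences between Points and Spheres}

The scales $\Lambda<2N$ are treated by counting. The estimate holds at every
scale.

\begin{lemma}\label{L:inc}
Let $F,G\subset\Z^d$ be finite. Suppose each $x\in G$ is assigned a radius
$\lambda(x)$ of scale $\Lambda$ with $M_{\lambda(x)}1_F(x)\le\alpha$. Then
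for $k=1,\dots,d$
\[
\sum_{x\in G}\A_{\lambda(x)}1_F(x)
\lesssim\Lambda\,\alpha^{1-1/k}|G|+\Lambda^{k-d}|F| .
\]
\end{lemma}

\begin{proof}
Tile $\Z^d$ by cubes $Q$ of side $\Lambda$. It is enough to treat the pairs
$G\cap Q$, $F\cap5Q$ and sum over $Q$. So assume
$\emptyset\ne G\subset Q$ and $F\subset5Q$. Then
$|F|\lesssim\alpha\Lambda^d$.

An affine subspace of dimension $j$ is a graph over some $j$ of the
coordinates, so it contains $O(\Lambda^j)$ lattice points of $5Q$. If
$j\ge1$, only $O(\Lambda^{j-1})$ of them lie on a given sphere, since fixing
$j-1$ of those coordinates leaves a line.

For $y\in F$ let $n(y)$ be the number of $x\in G$ with $|x-y|=\lambda(x)$.
Let $F'=\{y\in F:n(y)\ge C\Lambda^{k-2}\}$, with $C=C(d)$ large. Given
$y\in F'$, choose $k$ of these $n(y)$ centres in turn, each outside the
affine span of the earlier ones. That span has dimension at most $k-2$, so
it excludes at most $n(y)/2$ choices. We obtain at least $(n(y)/2)^k$
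affinely independent tuples $(x_1,\dots,x_k)$.

Conversely, fix such a tuple. Subtracting the equations
$|x_i-y|^2=\lambda(x_i)^2$ confines $y$ to an affine subspace of dimension
$d-k+1$, and $y$ also lies on a sphere. So the tuple arises from
$O(\Lambda^{d-k})$ points $y$. Hence
$\sum_{y\in F'}n(y)^k\lesssim\Lambda^{d-k}|G|^k$, and by H\"older's
inequality
\[
\sum_{y\in F}n(y)\lesssim|F|^{1-1/k}\Lambda^{d/k-1}|G|+\Lambda^{k-2}|F|
\lesssim\Lambda^{d-1}\alpha^{1-1/k}|G|+\Lambda^{k-2}|F| .
\]
Multiply by $\Lambda^{2-d}$ and use \eqref{E:count}.
\end{proof}

\section{Improving Properties for
$\sup_{\Lambda\le\lambda<2\Lambda}|\A_\lambda|$}

We now combine the lemmas into one estimate for sets, with radii of all
scales allowed. Both parts of Theorem \ref{T:main} will follow from it.

\begin{prop}\label{P:sets}
Let $0<\alpha,\beta\le1$ and $V>0$. Let $F,G\subset\Z^d$ be finite and let
$\lambda:G\to\tilde\Lambda$. Suppose that
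\[
|F|\lesssim\alpha V,\qquad|G|\lesssim\beta V,\qquad
M_{\lambda(x)}1_F(x)\lesssim\alpha\quad\text{for all }x\in G.
\]
Then for every $\epsilon>0$
\[
I:=\sum_{x\in G}\A_{\lambda(x)}1_F(x)
\lesssim(\alpha\beta)^{-\epsilon}\,\alpha^{1-2/d}\beta^{1-2/d+\kappa_d}\,V .
\]
\end{prop}

\begin{proof}
Let $N\ge1$ and $k\in\{1,\dots,d\}$, and let $I_\Lambda$ be the part of $I$
in which $\lambda(x)$ has scale $\Lambda$. Lemmas \ref{L:split}--\ref{L:high}
and the Cauchy--Schwarz inequality give
\begin{equation}\label{E:large}
\sum_{\Lambda\ge2N}I_\Lambda\lesssim
\big(N^{1+\epsilon}\alpha^{1-1/k}\beta+N^{2-d/2}(\alpha\beta)^{1/2}\big)V .
\end{equation}
Since $\A_\lambda1_F\lesssim\lambda^2M_\lambda1_F$, we always have
$I_\Lambda\lesssim\Lambda^2\alpha\beta V$. Together with Lemma \ref{L:inc},
this yields
\[
\frac{I_\Lambda}{\alpha\beta V}
\lesssim\Lambda\alpha^{-1/k}+\min\{\Lambda^2,\Lambda^{k-d}\beta^{-1}\}
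\le\Lambda\alpha^{-1/k}+\beta^{-2/(d+2-k)} .
\]
Summing over the $O(\log2N)$ scales $\Lambda<2N$ and adding \eqref{E:large},
we find
\begin{equation}\label{E:three}
I\lesssim N^\epsilon\alpha\beta V\Big(N\alpha^{-1/k}+\beta^{-2/(d+2-k)}
+N^{2-d/2}(\alpha\beta)^{-1/2}\Big).
\end{equation}

Take $N=(\alpha\beta^{1+4/d^2})^{-1/d}\le(\alpha\beta)^{-1}$. We may assume
$N>1$, since otherwise $\alpha=\beta=1$ and $I\le|G|$ suffices. The third
term in the bracket equals $\alpha^{-2/d}\beta^{-2/d+\kappa_d}$, which is
the desired size. It remains to choose $k$ so that the other two terms are
no larger.

Write $\alpha=N^{-s}$, $\beta=N^{-t}$ and $h=2t/d^2$. Then $s+t=d-2h$ and
$0\le h\le2/d$, and the three terms are $N$ raised to the powers
$1+\frac sk$, $\frac{2t}{d+2-k}$ and $2-h$. So we need
\[
\frac s{1-h}\le k\le d+2-\frac t{1-h/2}.
\]
Let $k$ be the least positive integer satisfying the left inequality. Then
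$k\le d$, because $s\le d-t\le d(1-h)$. Next,
\[
(d+1)(1-h)-s-t\Big(1-\frac h2\Big)=1-h\Big(d-1-\frac t2\Big)
=1-\frac{t(2d-2-t)}{d^2}>0 .
\]
Using this and $1-h\le(1-h/2)^2$, we obtain the right inequality:
\[
k+\frac t{1-h/2}\le1+\frac{s+t(1-h/2)}{1-h}\le d+2.\qedhere
\]
\end{proof}

From now on $(\frac1p,\frac1r)\in\mathcal P(d,\kappa_d)$. We pass from sets
to functions by summing over level sets.

\begin{lemma}\label{L:fun}
Let $E$ be a cube, $G\subset E$ and $\lambda:G\to\tilde\Lambda$. Let
$f,g\ge0$, with $f$ supported in $3E$ and
$M_{\lambda(x)}(f^p)(x)\lesssim\ave f_{3E,p}^p$ for all $x\in G$. Then
\[
\sum_{x\in G}g(x)\,\A_{\lambda(x)}f(x)\lesssim\ave f_{3E,p}\ave g_{E,r}|E| .
\]
\end{lemma}

\begin{proof}
Normalize $\ave f_{3E,p}=\ave g_{E,r}=1$. Put $F_0=3E$ and $G_0=G$, and for
$i,j\ge1$ put $F_i=\{f>2^{i-1}\}$ and $G_j=G\cap\{g>2^{j-1}\}$. Then
$f\le\sum_i2^i1_{F_i}$ and $g1_G\le\sum_j2^j1_{G_j}$. By Chebyshev's
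inequality, Proposition \ref{P:sets} applies to $F_i,G_j$ with
$\alpha=2^{-ip}$, $\beta=2^{-jr}$ and $V=|E|$.

Take a geometric mean of its conclusion with the trivial bound
$I\le|G_j|\lesssim\beta V$. This gives $I\lesssim\alpha^u\beta^vV$ for
points $(u,v)$ arbitrarily close to any given point on the upper edge of
$\mathcal P(d,\kappa_d)$. We can therefore fix such a pair with $u>1/p$ and
$v>1/r$. The sum in the lemma is then
$\lesssim|E|\sum_{i,j\ge0}2^{i(1-pu)+j(1-rv)}\lesssim|E|$.
\end{proof}

\begin{proof}[Proof of \eqref{E:imp}]
Let $f,g\ge0$, and let $\lambda(x)$ be a radius of scale $\Lambda$ that
maximizes $\A_\lambda f(x)$. Tile $\Z^d$ by cubes $E$ of side $2\Lambda$. On
$E$ we may replace $f$ by $f1_{3E}$, and Lemma \ref{L:fun} applies with
$G=E$ because $\lambda(x)\ge\Lambda$. Since $\frac1p+\frac1r>1$, H\"older's
inequality gives
\[
\sum_xg(x)\A_{\lambda(x)}f(x)
\lesssim\Lambda^{d(1-\frac1p-\frac1r)}\sum_E\|f1_{3E}\|_p\|g1_E\|_r
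\lesssim\Lambda^{d(\frac1{r'}-\frac1p)}\|f\|_p\|g\|_r .
\]
Now \eqref{E:imp} follows by duality.
\end{proof}

\section{Sparse Bounds for $\sup_\lambda|\A_\lambda|$}

The sparse bound follows from Lemma \ref{L:fun} by the usual recursion
\cite{L,KLM}.

\begin{proof}[Proof of \eqref{E:sparse}]
We may take $f,g\ge0$. For a dyadic cube $E$ of side $\ell(E)\ge1$, let
\[
B(E)=\sum_{x\in E}g(x)\max_{\lambda\le\ell(E)}\A_\lambda f(x).
\]
This depends only on the values of $f$ in $3E$. After a translation, both
supports lie in a dyadic cube $E_0$ whose side exceeds the diameter of their
union. Then $\langle\sup_\lambda\A_\lambda f,g\rangle=B(E_0)$.

Given $E$, let $\mathcal Q(E)$ consist of the maximal dyadic cubes
$Q\subset E$ with $\ave f_{3Q,p}>C_0\ave f_{3E,p}$. By the weak $(1,1)$
bound for $M_1$, applied to $f^p1_{3E}$, we can fix $C_0$ so that
$\sum_{Q\in\mathcal Q(E)}|Q|\le|E|/4$. Let $\lambda(x)$ attain the maximum
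in $B(E)$. Let $G$ be the set of $x\in E$ that lie in no
$Q\in\mathcal Q(E)$ with $\ell(Q)\ge\lambda(x)$. The points of
$E\setminus G$ contribute at most $\sum_{Q\in\mathcal Q(E)}B(Q)$.

Suppose $x\in G$ and $\lambda(x)\le R\le\ell(E)$. The dyadic cube $P\ni x$
with $R\le\ell(P)<2R$ lies in $E$ but in no member of $\mathcal Q(E)$. So
$\ave f_{3P,p}\le C_0\ave f_{3E,p}$, and $3P$ contains the ball of radius
$R$ about $x$. For $R>\ell(E)$ we have trivially
$R^{-d}\sum_{3E}f^p\lesssim\ave f_{3E,p}^p$. Hence
$M_{\lambda(x)}(f^p1_{3E})(x)\lesssim\ave f_{3E,p}^p$ on $G$, and Lemma
\ref{L:fun} gives
\[
B(E)\le C\,\ave f_{3E,p}\ave g_{3E,r}|3E|+\sum_{Q\in\mathcal Q(E)}B(Q).
\]
Iterate this, starting from $E_0$. The process ends because the side lengths
decrease. For the cubes $E$ that occur, the sets
$E\setminus\bigcup\mathcal Q(E)$ are disjoint and have size at least
$\frac34|E|$. The cubes $3E$ therefore form a $\frac12 3^{-d}$-sparse family.
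This proves \eqref{E:sparse} and completes the proof of Theorem
\ref{T:main}.
\end{proof}

\section{The Sharp Range for $d\ge8$}

This section is a supplement, and it uses one further fact
\cite[Lemma 4]{HZ}, in the form stated in \cite[Lemma 2.1]{HY}. If
$1\le j\le d-1$ and $R\ge1$, then any $j$-dimensional sphere in
$\mathbb R^d$ of radius at most $R$ contains $O_\epsilon(R^{j-1+\epsilon})$
lattice points. For $k\le d-1$, this replaces the count $\Lambda^{d-k}$ in
the proof of Lemma \ref{L:inc} by $\Lambda^{d-k-1+\epsilon}$. The first term
of that lemma thus gains a factor $\Lambda^{\epsilon-1/k}$.

\begin{theorem}
If $d\ge8$, then \eqref{E:imp} and \eqref{E:sparse} hold for all
$(\frac1p,\frac1r)\in\mathcal P(d,4/d^2)$.
\end{theorem}

\begin{proof}
It suffices to prove Proposition \ref{P:sets} with $4/d^2$ in place of
$\kappa_d$, that is, $I\lesssim(\alpha\beta)^{1-\epsilon}JV$ with
$J=\alpha^{-2/d}\beta^{-2/d+4/d^2}$. Take
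$N=(\alpha\beta^{1+8/(d(d-4))})^{-1/d}$. Then
$N^{2-d/2}(\alpha\beta)^{-1/2}=J$ and $N\le J$. We may assume $N\ge2$, since
otherwise $\alpha,\beta\simeq1$. Lemma \ref{L:low} allows every
$k\in\mathbb N$ in \eqref{E:large}. Using that estimate with $N/2$ and a
large $k$, we dispose of the scales $\Lambda\ge N$.

It remains to show $I_\Lambda\lesssim\Lambda^\epsilon J\alpha\beta V$ for
each $\Lambda<N$. This is clear for $\Lambda=1$. Otherwise write
$\alpha=\Lambda^{-s}$, $\beta=\Lambda^{-t}$ and $J=\Lambda^{2-h}$. The
definition of $J$ and the inequalities $\Lambda<N\le J$ give
\begin{equation}\label{E:rel}
s=d-\frac{dh}2-t\Big(1-\frac2d\Big),\qquad h<1,\qquad h\le\frac{4t}{d(d-4)}.
\end{equation}
The trivial bounds $I_\Lambda\lesssim\Lambda^2\alpha\beta V$ and
$I_\Lambda\lesssim\beta V$ suffice unless $h>0$ and $s>2-h$. Assume these
two inequalities. Then $s>1$, and $t<d$ by \eqref{E:rel}.

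Let $k=\lceil(s-1)/(1-h)\rceil$. By \eqref{E:rel}, the condition $k\le d-1$
is equivalent to $h\le2t/d$, which holds. The improved Lemma \ref{L:inc}
gives
\[
I_\Lambda\lesssim
\big(\Lambda^{1+(s-1)/k+\epsilon}+\Lambda^{k-d+t}\big)\alpha\beta V .
\]
The first exponent is at most $2-h+\epsilon$. The second is at most $2-h$
provided $s-1\le(1-h)(d+1-t-h)$, and by \eqref{E:rel} this follows from
\[
\frac{2t}d+h\Big(\frac d2+2-t\Big)\le2 .
\]
If $t\ge\frac d2+2$, this holds because $t<d$. Otherwise the left side is at
most $\frac{4t(d-t)}{d(d-4)}\le\frac d{d-4}\le2$.
\end{proof}

\end{document}
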